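\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathscr D}
\newcommand{\Hi}{\mathscr H}
\newcommand{\Q}{\mathscr Q}
\newcommand{\e}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Extensions of noncommutative $L^p$ modules]{Extensions of noncommutative
$L^p$ modules.\\ The range $p\leq q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

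\begin{abstract}
We determine the extensions $0\To L^q\To Z\To L^p\To 0$ of quasi Banach modules over
an arbitrary von Neumann algebra $\M$ for $0<p\leq q\leq\infty$:
$$
\Ext_\M(L^p,L^q)=\begin{cases}
0&\text{if $p=q=\infty$},\\
\Ext_\C(L^1,\C)&\text{if $p=q<\infty$},\\
\Q(\M)&\text{if $p<q$}.
\end{cases}
$$
Here $\Q(\M)$ consists of the uniform families of twisted Hilbert spaces, one for each
type I factor summand of $\M$. For $\M=B(\Hi)$ and finite $q$ these formulas are due to
Cabello S\'anchez. The main step answers a question of his: if $\M$ has no minimal
projection, then $L^p(\M)$ is a $\K$-space for $0<p<1$. In general $L^p(\M)$ is a
$\K$-space for such $p$ if and only if the type I factor summands of $\M$ have bounded
finite dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra and let $L^p=L^p(\M)$ be its Haagerup spaces, regarded
as left $\M$-modules. An extension of $L^p$ by $L^q$ is an exact sequence
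$$
0\To L^q\To Z\To L^p\To 0
$$
of quasi Banach modules. The equivalence classes of extensions form a linear space
$\Ext_\M(L^p,L^q)$, which vanishes exactly when all of them split. We write $\Ext_\C$
for the same construction with quasi Banach spaces. An extension by $\C$ is called
minimal, and $X$ is a $\K$-space if $\Ext_\C(X,\C)=0$.

Cabello S\'anchez \cite{C2} computed these spaces for the Schatten classes, that is, for
$\M=B(\Hi)$. They are nonzero in two cases: one gets $\Ext_\C(S^1,\C)$ for $p=q<\infty$
and $\Ext_\C(\Hi,\Hi)$ for $p<q$. We settle these two cases for every von Neumann algebra.

\subsection{Summary}
Write $\M=\M_d\times\prod_{i\in I}B(\Hi_i)$, where $\M_d$ is diffuse, that is, has no
minimal projection. Consider the families of quasilinear maps $F_i:\Hi_i\To\Hi_i$ whose
quasilinearity constants are uniformly bounded. We denote by $\Q(\M)$ the quotient of this
linear space by the families for which there are linear maps $\Lambda_i$ with
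$\sup_i\dist(F_i,\Lambda_i)<\infty$. Thus $\Q(B(\Hi))=\Ext_\C(\Hi,\Hi)$ is the space of
twisted Hilbert spaces, and $\Q(\M)=0$ when $\M$ is diffuse.

In Section~\ref{sec:iso} we prove that, for $0<p\leq q<\infty$,
$$
\Ext_\M(L^p,L^q)\cong\Ext_\C(L^r,\C),\qquad r^{-1}=1+p^{-1}-q^{-1}.
$$
This contains the case $p=q$. Section~\ref{sec:atomic} treats $p<q$ for atomic algebras,
where the methods of \cite{C2} apply.

Section~\ref{sec:diffuse} is the core of the paper. It shows that $L^p(\M)$ is a
$\K$-space whenever $\M$ is diffuse and $0<p<1$. This answers a question in the concluding
remarks of \cite{C2}. Every diffuse abelian subalgebra of the centralizer of a state
gives a bilinear lifting of the product map, and the task is to prove that the lifting is
balanced over $\M$. We do this by averaging over the powers of a random unitary. In type III
algebras these powers move the state, and the proof rests on the fact that the displacement
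grows only like the square root of the exponent.

Section~\ref{sec:main} puts the pieces together. The outcome, for every $\M$, is
$$
\Ext_\M(L^p,L^q)=\begin{cases}
0&\text{if $p=q=\infty$},\\
\Ext_\C(L^1,\C)&\text{if $0<p=q<\infty$},\\
\Q(\M)&\text{if $0<p<q\leq\infty$},
\end{cases}
$$
together with $\Ext_\C(L^p,\C)=\Q(\M)$ for $0<p<1$. The range $q<p$ is not treated here.

\subsection{Background}
Kalton \cite{K} proved that the commutative spaces $\ell^p$ and $L^p$ are $\K$-spaces for
$0<p<1$, whereas $S^p$ is not \cite{C2}. The extensions of commutative $L^p$ modules were
computed in \cite{C1}, following \cite{Kmem}. For general $\M$, nontrivial self-extensions
of $L^p$ were constructed in \cite{CCGS,C3}, without a classification.

The idea of shifting both indices by tensor products and spaces of homomorphisms, and the
link with minimal extensions, come from \cite{Kmem,C1,C2}. In \cite{C2} the shift is
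inverted by means of finite-rank projections; Lemma~\ref{lem:lift} below removes the need
for them.

The use of the powers of $Vu$, with $V$ fixed and $u$ generic in an abelian algebra, is
borrowed from Popa's work on derivations into the compact operators \cite{Po} and its
extension to smooth bimodules by Galatan and Popa \cite{GP}. We use the free independence
theorem of Popa \cite{Po2} and Houdayer and Isono \cite{HI}. For factors of type
$\mathrm{III}_1$ we also use the recent solution of Connes' bicentralizer problem by
Houdayer and Marrakchi \cite{HM}; see \cite{Zh} for another proof.

\subsection{Notation and standard facts}
We refer to \cite{PX} for Haagerup spaces. We put $L^\infty=\M$ and denote by $\tr$ the
canonical functional on $L^1$. For finite $p$, the actions of $\M$ on $L^p$ are continuous
for the strong* topology on bounded sets \cite[Lemma 2.3]{JS}. If $h\in L^1$ is the density
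of a state with support $e$, then $\M h^{1/p}$ is dense in $L^pe$. The $L^p$ space of a
corner, or of a subalgebra invariant under the modular group of a faithful normal state,
is a subspace of $L^p(\M)$.

Let $t<\infty$ and $r^{-1}=t^{-1}+p^{-1}$. We use the following facts.
\begin{itemize}
\item[(F1)] One has $\|xy\|_r\leq\|x\|_t\|y\|_p$, and every element of $L^r$ has a
factorization for which equality holds.
\item[(F2)] Given $x_1,x_2\in L^t$, there are contractions $a_j\in\M$ with $x_j=xa_j$,
where $x=(x_1x_1^*+x_2x_2^*)^{1/2}$. Hence, for any module $Z$, every element of the
algebraic tensor product $L^t\otimes_\M Z$ is an elementary tensor. If $e$ is the right
support of $x$, then $xy=0$ implies $ey=0$. So multiplication identifies
$L^t\otimes_\M L^p$ with $L^r$; cf.\ \cite{Pa}.
\item[(F3)] Right multiplication identifies $L^p$ isometrically with the space
$\Hom_\M(L^t,L^r)$ of bounded module maps \cite{JS,Pa}.
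\end{itemize}

A homogeneous map $F:X\To Y$ is quasilinear if
$\|F(x+y)-Fx-Fy\|\leq Q(\|x\|+\|y\|)$ for some $Q$; the least one is $Q(F)$. We put
$\dist(F,G)=\sup_{\|x\|\leq1}\|Fx-Gx\|$. The space $Y\oplus_FX$ is $Y\times X$ with the
quasinorm $\|y-Fx\|+\|x\|$, and every extension of quasi Banach spaces has this form.
If $X$ is $p$-normed, $Y$ is $q$-normed and $p<q\leq1$, then \cite[Lemma 3.4]{K}
\begin{equation}\label{eq:K}
\Big\|F\Big(\sum x_j\Big)-\sum Fx_j\Big\|\leq C_{p,q}\,Q(F)\Big(\sum\|x_j\|^p\Big)^{1/p}.
\end{equation}
In any extension, $\pi$ is the quotient map and $B$ is a bounded homogeneous section of
$\pi$. The value of a constant $C$ may change at each occurrence.

\section{Isomorphisms of spaces of extensions}\label{sec:iso}

All the operations on extensions in this section commute with direct sums, pull-backs and
push-outs. They therefore induce linear maps on $\Ext$.

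\subsection{Tensor products}
Let $0<p\leq q\leq\infty$ and $0<t<\infty$. Put $p_1^{-1}=p^{-1}+t^{-1}$ and
$q_1^{-1}=q^{-1}+t^{-1}$. If $Z$ is an extension of $L^p$ by $L^q$, we set
$$
Z_{(t)}=L^t\otimes_\M Z,\qquad \|w\|=\inf\{\|x\|_t\|z\|: w=x\otimes z\}.
$$

\begin{proposition}\label{prop:shift}
The assignment $Z\mapsto Z_{(t)}$ induces an injective linear map
$\Ext_\M(L^p,L^q)\To\Ext_\M(L^{p_1},L^{q_1})$. The class of an extension $W$ lies in its
range if every homomorphism $L^t\To L^{p_1}$ lifts to $W$.
\end{proposition}

\begin{proof}
The quasi-triangle inequality in $Z_{(t)}$ follows from (F2), after scaling the two tensors
so that $\|x_j\|_t=\|z_j\|$. The right module $L^t$ is the directed union of the projective
modules $x\M\cong e\M$, where $e$ is the right support of $x$. So it is flat, and
$0\To L^{q_1}\To Z_{(t)}\To L^{p_1}\To0$ is exact. By (F1) the maps are bounded and the
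quotient map is open. If $x\otimes z$ is in its kernel, then $ez\in L^q$, and $x\otimes z$
is the image of $x(ez)$, whose quasinorm is at most $C\|x\|_t\|z\|$. Thus the inclusion is
an isomorphic embedding. It follows that $Z_{(t)}$ is Hausdorff and complete, and so it is
an extension.

For an extension $W$ of $L^{p_1}$ by $L^{q_1}$, let $W^{(t)}=\Hom_\M(L^t,W)$, with
$(a\gamma)(x)=\gamma(xa)$. By (F3) there is an exact sequence $0\To L^q\To W^{(t)}\To L^p$.
The homomorphism $Z\To(Z_{(t)})^{(t)}$ sending $z$ to $x\mapsto x\otimes z$ induces the
identity on $L^q$ and on $L^p$, so it is an equivalence. Hence $Z$ splits if $Z_{(t)}$ does.
If $W^{(t)}\To L^p$ is onto, then $W^{(t)}$ is an extension, and
$x\otimes\gamma\mapsto\gamma(x)$ is an equivalence from $(W^{(t)})_{(t)}$ to $W$.
\end{proof}

We call these maps \emph{shifts}. By (F2), a composition of shifts is a shift.

\subsection{Passing to minimal extensions}
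\begin{proposition}\label{prop:trace}
Let $1<q<\infty$, $p\leq q$ and $t^{-1}+q^{-1}=1$. Put $r^{-1}=t^{-1}+p^{-1}$. The shift by
$L^t$, followed by the push-out along $\tr:L^1\To\C$, is an isomorphism from
$\Ext_\M(L^p,L^q)$ onto $\Ext_\C(L^r,\C)$.
\end{proposition}

\begin{proof}
Let $X$ be a minimal extension of $L^r$. Let $Z_X$ consist of the pairs $(\gamma,f)$ in
which $f\in L^p$ and $\gamma:L^t\To X$ is a bounded linear map with $\pi\gamma(x)=xf$ for
all $x$. It is a quasi Banach module for $\|\gamma\|+\|f\|_p$ and
$a(\gamma,f)=(\gamma(\,\cdot\,a),af)$. The space $L^t$ is uniformly convex, hence a
$\K$-space \cite{K}, so every $f$ occurs in some pair. The pairs with $f=0$ form the dual
of $L^t$, which is $L^q$. Thus $Z_X$ is an extension of $L^p$ by $L^q$.

The operator $x\otimes(\gamma,f)\mapsto\gamma(x)$ from $(Z_X)_{(t)}$ to $X$ induces $\tr$
on $L^1$ and the identity on $L^r$. So $X$ is the push-out of $(Z_X)_{(t)}$. Conversely, let
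$X$ be the push-out of some $Z_{(t)}$, with canonical map $j:Z_{(t)}\To X$. Then
$z\mapsto(j(\,\cdot\otimes z),\pi z)$ is an equivalence from $Z$ to $Z_X$.
\end{proof}

\subsection{Inverting the shift}
For $q\leq1$ duality is not available. We show instead that short shifts can be inverted.

\begin{lemma}\label{lem:lift}
For every $q_0\in(0,1]$ there is $t_0>2$ with the following property. If $q_0\leq q\leq1$,
$p\leq q$ and $t_0\leq t<\infty$, then every homomorphism $L^t\To L^p$ lifts to every
extension $Z$ of $L^p$ by $L^q$.
\end{lemma}

\begin{proof}
By (F3) we may assume that the homomorphism is $x\mapsto xh^{1/p-1/t}w$, where $h$ is the
density of a state and $w$ is a partial isometry. Put $f=h^{1/p}w$ and
$|a|_h=\|ah^{1/2}\|_2$, so that $\|af\|_p\leq|a|_h$. Let $S(\e)$ be the set of contractions
$a\in\M$ with $|a|_h\leq\e$. For a lifting $z$ of $f$ define
$$
v_z(a)=az-B(af)\in L^q,\qquad m(z,\e)=\sup\{\|v_z(a)\|_q:a\in S(\e)\}<\infty.
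$$
With $\Gamma=3^{1/q_0}$ one has $\|y_1+y_2+y_3\|_q\leq\Gamma\max_j\|y_j\|_q$. Put
$\lambda=1/(2\Gamma^2)$, fix an integer $N\geq\lambda^{-2}$, and let $M=(3/\lambda)^N$.
These numbers depend only on $q_0$.

We claim that there is $C$ such that, for all $z$ and $\e$, some lifting $z'$ of $f$
satisfies
\begin{equation}\label{eq:claim}
\|z-z'\|_q\leq m,\qquad m(z',\e/M)\leq\max(m/2,C\e),\qquad\text{where }m=m(z,\e).
\end{equation}
If $m\leq C\e$ we take $z'=z$. The terms written $O(\e)$ below involve only $B$, and their
bounds do not depend on $z$. Choosing $C$ large, we may thus assume that they have
quasinorm at most $\lambda m$.

Suppose the claim fails. Write $v=v_z$ and $\e_j=(3/\lambda)^j\e/M$. We construct orthogonal
projections $e_1,\dots,e_N$ with
$$
|e_1+\dots+e_j|_h\leq\e_j,\qquad\|v(e_j)\|_q>m/(2\Gamma).
$$
Assume $e=e_1+\dots+e_j$ is given, with $0\leq j<N$. As $z'=z-v(e)$ violates
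\eqref{eq:claim}, there is $a\in S(\e_0)$ with $\|v(a)-av(e)\|_q>m/2$. Put $b=a(1-e)$ and let
$e'$ be the spectral projection of $|b|$ for $(\lambda,1]$. Then $e'\leq1-e$,
$|b|_h\leq2\e_j$ and $|e'|_h\leq2\e_j/\lambda$. Hence $|e+e'|_h\leq\e_{j+1}$ and
$b(1-e')\in\lambda S(\e)$. From $a=ae+be'+b(1-e')$ we get
$$
v(a)-av(e)=bv(e')+v(b(1-e'))+O(\e).
$$
The last two terms have quasinorm at most $\lambda m$. So $\|v(e')\|_q>m/(2\Gamma)$, and we
take $e_{j+1}=e'$.

Now let $e=e_1+\dots+e_N\in S(\e)$. Since $v(e_j)=e_jv(e)+O(\e)$, we have
$\|e_jv(e)\|_q>\lambda m$. On the other hand, factoring $v(e)$ by (F1) with the left factor
in $L^2$ gives $\sum_j\|e_jv(e)\|_q^2\leq\|v(e)\|_q^2\leq m^2$. This contradicts
$N\lambda^2\geq1$ and proves the claim.

Iterating \eqref{eq:claim} gives liftings $z_n$ with $m(z_n,M^{-n})\leq C2^{-n}$. They converge
to a lifting $z$, with $\|z-z_n\|_q\leq C2^{-n}$. For $a\in S(M^{-n})$ the identity
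$az=a(z-z_n)+v_{z_n}(a)+B(af)$ gives $\|az\|\leq C2^{-n}$. With $\theta=1/\log_2M$ it
follows that
\begin{equation}\label{eq:holder}
\|az\|\leq C\|a\|^{1-\theta}|a|_h^\theta\qquad(a\in\M).
\end{equation}

Take $t_0=3/\theta$. Suppose $\|ah^{1/t}\|_t=1$ and let $ah^{1/t}=uh_1^{1/t}$ be the polar
decomposition. The $L^2$-valued function $G(\zeta)=uh_1^\zeta h^{1/2-\zeta}$ is continuous and
bounded by $1$ on the strip $0\leq\Re\zeta\leq1/2$, and analytic inside; cf.\ \cite{Ko}.
Moreover $G(1/t)=ah^{1/2}$, and $G(iy)$ is a contraction of $\M$ times $h^{1/2}$. Represent
$2^{2n(1/t-\zeta)}G(\zeta)$ at $\zeta=1/t$ by its Poisson integral. The part over the imaginary
axis has the form $a_nh^{1/2}$, where
$$
\|a_n\|\leq2^{2n/t},\qquad|a-a_n|_h\leq2^{2n/t-n}\qquad(n\geq0).
$$
By \eqref{eq:holder}, $\|(a_{n+1}-a_n)z\|\leq C2^{n(2/t-\theta)}$ and $a_nz\to az$. A geometric
series converges in any quasi Banach space, so $\|az\|\leq C$. Therefore $ah^{1/t}\mapsto az$
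extends to a homomorphism on $L^te$, where $e$ now denotes the support of $h$. Its
composition with $x\mapsto xe$ is the required lifting.
\end{proof}

\begin{theorem}\label{th:iso}
Let $\M$ be any von Neumann algebra and $0<p\leq q<\infty$. Then
$$
\Ext_\M(L^p,L^q)\cong\Ext_\C(L^r,\C),\qquad r^{-1}=1+p^{-1}-q^{-1}.
$$
Moreover, every shift between pairs of finite indices is bijective.
\end{theorem}

\begin{proof}
The isomorphisms of Proposition~\ref{prop:trace} commute with shifts. So a shift is
bijective when both second indices lie in $(1,\infty)$. If $q\leq1$, take $t=t_0$ from
Lemma~\ref{lem:lift}, with $q_0=q$. Subtract $1/t$ from $1/p$ and $1/q$ repeatedly, until the
second index first exceeds $1$; it is then less than $2$. By the Lemma and
Proposition~\ref{prop:shift}, each step corresponds to a bijective shift. This proves the
formula. It also shows that every shift starting at a pair with second index in $(2,\infty)$
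is onto. Any shift between finite pairs can be preceded by another so as to start at such a
pair, and so it is onto as well.
\end{proof}

\section{Atomic algebras}\label{sec:atomic}

In this section $\M=\prod_iB(\Hi_i)$, so that $L^p$ is the $\ell^p$-sum of the Schatten
classes $S^p(\Hi_i)$. We follow \cite[Section 5]{C2}, keeping the constants uniform in $i$.

Fix a rank-one projection $e_i\in B(\Hi_i)$. The space $e_i\M=e_iL^p$ is a Hilbert space,
the same for all $p$, and we identify it with $\Hi_i$. An extension $Z$ of $L^p$ by $L^q$
yields twisted Hilbert spaces
$$
0\To\Hi_i\To e_iZ\To\Hi_i\To0 .
$$
Let $F_i$ be the difference between the section $e_iB$ and a linear section. The class of
$(F_i)$ in $\Q(\M)$ is the \emph{spatial part} $J(Z)$. It depends linearly on the class of $Z$.
It is preserved by shifts, as the maps $z\mapsto e_i\otimes z$ show, and by the push-out along
the inclusion $L^q\subset\M$.

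\begin{theorem}\label{th:atomic}
If $\M$ is atomic and $0<p<q\leq\infty$, then $J:\Ext_\M(L^p,L^q)\To\Q(\M)$ is an isomorphism.
\end{theorem}

\begin{proof}
To prove injectivity we may assume $q\leq1$, by Proposition~\ref{prop:shift}. If $J(Z)=0$,
there are uniformly bounded linear sections $\lambda_i:e_i\M\To e_iZ$. The finite-rank elements
of $\M$ form the module $\bigoplus_i\M e_i\otimes_\C e_i\M$. On it the formula
$\Lambda(ay)=a\lambda_i(y)$, for $a\in\M e_i$ and $y\in e_i\M$, defines a module section of
$\pi$. The map $B-\Lambda$ is quasilinear, with values in $L^q$, and it is bounded on rank-one
elements. By \eqref{eq:K}, applied to Schmidt expansions, it is bounded. So $\Lambda$ extends
to $L^p$, and $Z$ splits.

Next we prove surjectivity for $q=2$. Given $(F_i)$, put $T_i=\Hi_i\oplus_{F_i}\Hi_i$. The
$\ell^2$-sum of the $T_i$ is a twisted Hilbert space. It is therefore isomorphic to a Banach
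space \cite{K} and has type $p$ for all $p<2$ \cite{ELP}. So we can renorm the $T_i$ uniformly
as Banach spaces with a common type $p$ constant. Complete $\M e_i\otimes T_i$ in the norm
$$
\Big\|\sum a_n\otimes z_n\Big\|=\Big(\E\Big\|\sum g_nz_n\Big\|^2\Big)^{1/2},
$$
where the $a_n$ are orthonormal and the $g_n$ are independent standard complex Gaussian
variables. The algebra $\M$ acts contractively on the first factor \cite[Chapter 12]{DJT}.
Let $G$ be the $\ell^2$-sum of these modules.

The inclusions and quotient maps of the $T_i$ give an embedding $L^2\subset G$ and a
homomorphism $\varpi:G\To L^2$. Truncation by finite-rank projections shows that
$\ker\varpi=L^2$. Put $Z=\varpi^{-1}(L^p)$, with quasinorm $\|z\|_G+\|\varpi z\|_p$. By the
type $p$ inequality, the Schmidt expansion of an element of $L^p$ can be lifted term by term.
Hence $Z$ is an extension of $L^p$ by $L^2$, and $e_iZ=T_i$.

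For finite $q$, the pair $(p,q)$ is linked by a bijective shift to a pair whose second index
is $2$ (Theorem~\ref{th:iso}). For $q=\infty$, push out from the pair $(p,2p)$.
\end{proof}

\section{Diffuse algebras and $\K$-spaces}\label{sec:diffuse}

\begin{theorem}\label{th:K}
If $\M$ has no minimal projection and $0<p<1$, then $L^p(\M)$ is a $\K$-space.
\end{theorem}

The proof occupies this section. We fix $p\in(0,1)$ and put
$$
\alpha=p^{-1}-1,\qquad s^{-1}=2^{-1}+\alpha,\qquad\text{so that}\quad L^sL^2=L^p.
$$
Constants $C_p$ depend only on $p$. We consider minimal extensions $Z$ in which the modulus
of concavity, the norms of $\pi$ and $B$, and the distortion of $\C\subset Z$ are at most
$C_p$. This holds for $\C\oplus_FL^p$ when $Q(F)\leq1$, and for its ultrapowers. Elements of
$\ker\pi$ are treated as numbers.

\subsection{A bilinear lifting}\label{sec:T}
A \emph{tree} is a family $(f_I)$ in $L^p$, indexed by finite binary strings, such that
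$f_I=f_{I0}+f_{I1}$ and $\sum_I\|f_I\|_p<\infty$. The next lemma is a form of Kalton's
argument for commutative $L^p$.

\begin{lemma}\label{lem:tree}
For every tree the limit $\lim_n\sum_{|I|=n}B(f_I)$ exists. It lifts $f_\varnothing$, depends
linearly on the tree, and has quasinorm at most $C_p\sum_I\|f_I\|_p$. The limit is unchanged if
the $B(f_I)$ are replaced by liftings $z_I$ with $\sum_{|I|=n}\|z_I\|\to0$.
\end{lemma}

\begin{proof}
Each $B(f_{I0})+B(f_{I1})-B(f_I)$ is a number of modulus at most
$C_p(\|f_{I0}\|_p+\|f_{I1}\|_p)$. This gives the convergence and the bound. For two trees
$(f_I)$ and $(f'_I)$, the defect of additivity at level $n$ is a number of modulus at most
$C_p\sum_{|I|=n}(\|f_I\|_p+\|f_I'\|_p)$, which tends to $0$. The numbers $z_I-B(f_I)$ are
handled in the same way.
\end{proof}

Until the end of Section~\ref{sec:balanced} we work with the following data.
\begin{itemize}
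\item $\N$ is a von Neumann algebra with a faithful normal state $\varphi$, of density $h$
and modular group $\sigma_t=h^{it}\cdot h^{-it}$. We put $g=h^{1/s}$.
\item $A\cong L^\infty[0,1]$ is a unital subalgebra of the centralizer $\N_\varphi$, on which
$\varphi$ is Lebesgue measure. Its dyadic projections are denoted by $e_I$.
\item $\cP\subset\N$ is a $\sigma$-invariant von Neumann subalgebra which is free from $A$
with respect to $\varphi$.
\item $Z$ is a minimal extension of $L^p(\N)$.
\end{itemize}
We call $a\in\N$ analytic if $\sigma_t(a)$ has a bounded analytic extension to
$|\Im z|<2/p$. Then $h^ya=\sigma_{-iy}(a)h^y$ for $0\leq y<2/p$. Elements of $\N$ act on rows,
columns and matrices entry by entry.

Let $\D=L^2(\N)h^\alpha\subset L^s(\N)$. For a row $x=\xi h^\alpha\in\D^m$ put
$|x|_\D=\|\xi\|_2$ and $\|x\|_s=\|(xx^*)^{1/2}\|_s$. If $\eta$ is a column in $L^2(\N)^m$, then
$$
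\sum_{|I|=n}\|xe_I\eta\|_p\leq\min\big(\|x\|_s,\,(m2^{-n})^\alpha|x|_\D\big)\,\|\eta\|_2.
$$
For the first bound, factor $x=y\xi'$, with $\xi'$ a row in $L^2$ and
$\|y\|_{1/\alpha}\|\xi'\|_2=\|x\|_s$, and write $xe_I\eta=y(\xi'e_I)(e_I\eta)$. For the second,
write $xe_I\eta=(\xi e_I)(1_m\otimes h^\alpha e_I)(e_I\eta)$. In both cases apply the H\"older
and Cauchy--Schwarz inequalities.

So $(xe_I\eta)$ is a tree. We denote by $T(x,\eta)$ the lifting of $x\eta$ given by
Lemma~\ref{lem:tree}. The map $T$ is bilinear, $T(x,\eta)=\sum_jT(x_j,\eta_j)$, and
\begin{equation}\label{eq:T}
\|T(x,\eta)\|\leq C_p\big(N\|x\|_s+(m2^{-N})^\alpha|x|_\D\big)\|\eta\|_2
\qquad(N=0,1,2,\dots).
\end{equation}
For $u\in A$ we have $T(xu,\eta)=T(x,u\eta)$, because the two trees coincide. Our aim is the
same identity for elements of $\cP$.

\subsection{Random unitaries}
Let $(z_I)_{|I|=n}$ be independent and uniformly distributed on the circle $\T$. Define
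$u_n\in A$ by $u_n(t)=\exp(2\pi i2^nt)\sum_{|I|=n}z_Ie_I(t)$. Every value of $u_n$ is a Haar
unitary: $\varphi(u_n^j)=0$ for $j\neq0$. A symmetry is a self-adjoint unitary. Given a
unitary $U$ and an integer $k\geq1$, we write
$$
D_w=k^{-1/2}\sum_{j=1}^k(wU)^j\qquad(w\in\T),
$$
and $dw$ denotes normalized Haar measure.

\begin{lemma}\label{lem:average}
Let $V\in M_m(\N)$ be a symmetry with analytic entries, $x$ a row with entries in $\N g$, and
$\eta$ a column with entries in $h^{1/2}\N$. Put $U=Vu_n$. Then, for each fixed $k$,
$$
T(xV,V\eta)-T(x,\eta)=\lim_{n\to\infty}\E\int_\T
\big(T(xD_w,D_w^*\eta)-T(xD_wU^{-k},U^kD_w^*\eta)\big)\,dw .
$$
\end{lemma}

\begin{proof}
The integrand is a scalar trigonometric polynomial in $w$ and $z=(z_I)$. Consider the scalar
bilinear form $K(x',\eta')=T(x'V,V\eta')-T(x',\eta')$, and put $t_j=T(xU^j,U^{-j}\eta)$. Since
$T$ is balanced over $A$, we have $t_{l+1}-t_l=K(xU^l,U^{-l}\eta)$. So the integral equals
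$$
\frac1k\sum_{j=1}^k(t_j-t_{j-k})=\frac1k\sum_{j=1}^k\ \sum_{l=j-k}^{j-1}K(xU^l,U^{-l}\eta).
$$
Each inner sum contains the term $l=0$. It is thus enough to show that
$\E K(xU^l,U^{-l}\eta)\to0$ for fixed $l\neq0$.

We use the resampling identity behind the Efron--Stein inequality; cf.\ \cite{Ch}. Put
$X(z)=xU^l$ and $Y(z)=U^{-l}\eta$. As $Y$ is homogeneous of nonzero degree, $\E Y=0$. Number
the coordinates $1,\dots,2^n$, and let $z'$ be an independent copy of $z$. Let $z^{(j)}$ be $z$
with its $j$-th coordinate taken from $z'$, and $z^{[j]}$ be $z$ with its first $j$ coordinates
taken from $z'$. Telescoping, and exchanging $z_j$ with $z'_j$ in the $j$-th term, gives
\begin{equation}\label{eq:ES}
\E K(X(z),Y(z))=\frac12\sum_{j=1}^{2^n}
\E K\big(X(z)-X(z^{(j)}),\,Y(z^{[j-1]})-Y(z^{[j]})\big).
\end{equation}

Changing the coordinate $z_I$ changes $U^{\pm l}$ by a sum of $|l|$ terms $\lambda W_1e_IW_2$.
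Here $|\lambda|\leq2$, and $W_1,W_2$ are products of at most $2|l|$ factors, each equal to $V$
or to a unitary of $A$. The analytic extensions of these products are bounded independently of
$n$ and $z$. Also $\|ge_I\|_s=2^{-n/s}$ and $\|e_Ih^{1/2}\|_2=2^{-n/2}$. So the arguments
$x',\eta'$ of $K$ on the right of \eqref{eq:ES} satisfy
$$
\|x'\|_s\leq C2^{-n/s},\qquad|x'|_\D+|x'V|_\D\leq C,\qquad\|\eta'\|_2\leq C2^{-n/2},
$$
with $C$ independent of $n$. By \eqref{eq:T} with $N=\lceil n/(s\alpha)\rceil$, we get
$|K(x',\eta')|\leq Cn2^{-n(1+\alpha)}$. Hence the sum \eqref{eq:ES} is $O(n2^{-n\alpha})$.
\end{proof}

If $\varphi$ were a trace, $xD_w$ would be small in $L^s$ for large $k$, because $D_w$
concentrates on a small spectral projection of $U$. The next lemma is the substitute for this
when $V$ only nearly commutes with the state.

\subsection{A diffusive estimate}
Fix $\beta=\min(\alpha,1/12)$ and put $\nu^{-1}=2^{-1}+\beta$. Let $R$ be a large integer which
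is a fourth power, and take $k=R^{7/4}$. Let $m\leq C_0R$, and let $d\in M_m=M_m(\C)$ be positive
and diagonal, with $\|d^{\pm1}\|\leq C_0$. Put $H=d\otimes h$ and $\zeta=H^{1/2}$, and let
$\sigma^H_t=H^{it}\cdot H^{-it}$ be the corresponding modular group of $M_m(\N)$. Note that
$\tr H\leq C_0^2R$.

\begin{lemma}\label{lem:diffusive}
Let $V\in M_m(\cP)$ be a symmetry such that $\sigma_t^H(V)$ extends to an analytic function
$V(z)$ on $|\Im z|<R$, bounded by $C_0$. Let $u\in A$ be a Haar unitary and $U=Vu$. Then, with
$C$ depending only on $p$ and $C_0$:
\begin{itemize}
\item[(a)] $\|\zeta\,\sigma^H_{-i\alpha}(U^j)\|_2^2\leq CR$ for $|j|\leq k$;
\item[(b)] $\int_\T\|H^{1/\nu}D_w\|_\nu^2\,dw\leq CR^{1-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Freeness reduces the problem to a reversible Markov chain on $M_m$, for which we prove bounds
of Carne--Varopoulos type. Let $E=\mathrm{id}\otimes\varphi:M_m(\N)\To M_m$. The orthogonal
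projection $P$ of $L^2(M_m(\N))$ onto $M_m\zeta$ is given by $P(a\zeta)=E(a)\zeta$. For real
$y$ with $|y|\leq\frac12+2\alpha$, define an operator on this Hilbert space by
$W_y\xi=V(iy)\xi V$. Thus $W_y(a\zeta)=V(iy)aV(-i/2)\zeta$.

If $a\in M_m(\cP)$ and $E(a)=0$, then
$$
E\big((V(iy)u)^j\,a\,(u^*V(-i/2))^j\big)=0\qquad(j\geq0).
$$
Indeed, split each $V(\cdot)$ into its expectation, which commutes with $u$, and a centered
part. Only positive powers of $u$ appear to the left of $a$, and only negative powers to its
right. So every resulting word is an alternating product of centered elements of $M_m(\cP)$
and $A$, up to scalar matrices, and has expectation zero by freeness. The same expansion gives
$E(U^j)=0$ for $j\geq1$. Hence the spectral distribution of $U$ for the functional
$\tr(H\,\cdot)$ is uniform on $\T$.

Let $\Ad u(\xi)=u\xi u^*$. This operator fixes the range of $P$, and the last display says that
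$P(W_y\Ad u)^j(1-P)W_yP=0$. By induction $P(W_y\Ad u)^jP=(PW_yP)^j$ for $j\geq1$. Therefore
\begin{equation}\label{eq:markov}
\langle\sigma^H_{iy}(U^j)\,\zeta\,U^{-j},\zeta\rangle=\langle(PW_yP)^j\zeta,\zeta\rangle
\qquad(j\geq0).
\end{equation}

(a) Cauchy's estimates give $\|V'(z)\|\leq C/R$ and $\|V''(z)\|\leq C/R^2$ for
$|\Im z|\leq R/2$. Since $W_y^*=W_{-y}$, the real part of $W_y$ has norm at most $1+C/R^2$, and
its imaginary part has norm at most $C/R$. So the numerical radius of $PW_yP$ is at most
$1+C/R^2$. By Berger's inequality \cite{Pe}, the numerical radius of a $j$-th power is at most
the $j$-th power of the numerical radius. As $k\leq R^2$, the number \eqref{eq:markov} is at most
$CR$ for $0\leq j\leq k$.

If $\Delta$ is the modular operator of $H$, the left side of \eqref{eq:markov} equals
$\|\Delta^{1/4-y/2}U^j\zeta\|_2^2$. Take $y=\mp(\frac12+2\alpha)$ and use
$$
\Delta^{1/2+\alpha}U^j\zeta=\zeta\sigma^H_{-i\alpha}(U^j),\qquad
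\Delta^{-\alpha}U^j\zeta=\big(\zeta\sigma^H_{-i\alpha}(U^{-j})\big)^* .
$$

(b) The operator $S=PW_0P$ is a self-adjoint contraction, so $1-S^j\leq j(1-S)$. By
\eqref{eq:markov},
$$
\|[\zeta,U^j]\|_2^2=2\langle(1-S^j)\zeta,\zeta\rangle\leq j\|[\zeta,V]\|_2^2
=j\|(V(-i/2)-V)\zeta\|_2^2\leq Cj/R.
$$
Consequently
$$
\int_\T\|[\zeta,D_w]\|_2^2\,dw=\frac1k\sum_{j=1}^k\|[\zeta,U^j]\|_2^2\leq CR^{3/4}.
$$
Let $e_w$ be the spectral projection of $wU$ for the arc $\{e^{i\theta}:|\theta|\leq R^{-3/2}\}$.
We have $|\sum_{j=1}^ke^{ij\theta}|\leq\pi/|\theta|$ for $|\theta|\leq\pi$. As $U$ is uniformly
distributed,
$$
\tr(He_w)\leq CR^{-1/2},\quad\|D_w\zeta\|_2^2\leq CR,\quad
\|(1-e_w)D_w\zeta\|_2^2\leq\frac{CR}{kR^{-3/2}}=CR^{3/4}.
$$
Complex interpolation between $L^\infty$ and $L^2$ \cite{Ko} gives
$$
\|H^\beta e_w\|_{1/\beta}\leq\|H^{1/2}e_w\|_2^{2\beta}\leq CR^{-\beta/2},
$$
while $\|H^\beta\|_{1/\beta}\leq CR^\beta$. Now apply H\"older's inequality to the three terms of
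$$
H^{1/\nu}D_w=(H^\beta e_w)(D_w\zeta)+H^\beta(1-e_w)D_w\zeta+H^\beta[\zeta,D_w].
$$
The integral in (b) is then at most $C(R^{1-\beta}+R^{2\beta+3/4})$, and
$2\beta+3/4\leq1-\beta$.
\end{proof}

\subsection{The lifting is balanced}\label{sec:balanced}
We now realize a given element of $\cP$ as a matrix coefficient of a symmetry of the above
kind. The construction is a finite version of the embedding of an algebra in its continuous core.

\begin{proposition}\label{prop:balanced}
If $c\in\cP$ and $gc\in\N g$, then $T(gc,\eta)=T(g,c\eta)$ for all $\eta\in L^2(\N)$.
\end{proposition}

\begin{proof}
Put $\delta(c)=T(gc,\eta)-T(g,c\eta)\in\C$. By \eqref{eq:T} with $N=0$, the map $T$ is bounded on
$\D\times L^2$. So we may assume $\eta\in h^{1/2}\N$.

Write $gc=c'g$, and let $c^{(n)},c'^{(n)}$ be the Fej\'er means of $c,c'$ with respect to $\sigma$.
They have compact Arveson spectrum, satisfy $gc^{(n)}=c'^{(n)}g$, and converge strongly to $c$ and
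$c'$. Hence $gc^{(n)}\to gc$ in $\D$ and $\delta(c^{(n)})\to\delta(c)$. Taking real and imaginary
parts, we may assume that $c=c^*$ has spectrum in $[-\ell,\ell]$, for an integer $\ell$. On the
elements with spectrum in this interval, $\delta$ is a bounded linear functional. From now on the
constants may depend on $\ell$ and $\eta$, but not on $R$.

\smallskip\noindent\emph{Step 1: the symmetry.}
Fix a real, even, smooth function $\chi$, supported in $[-1,1]$, with
$\sum_{l\in\mathbb Z}\chi(\omega-l)=1$. Write $\chi(\omega)=\int\check\chi(t)e^{it\omega}dt$ and put
$$
c_l=\int_{\mathbb R}\check\chi(t)e^{-ilt}\sigma_{Rt}(c)\,dt\qquad(l\in\mathbb Z).
$$
The spectrum of $c_l$ lies in $[\frac{l-1}R,\frac{l+1}R]\cap[-\ell,\ell]$. Also $c_l^*=c_{-l}$,
$c_l=0$ for $|l|>\ell R+1$, and $\sum_lc_l=c$. The $c_l$ are the Fourier coefficients of the
periodic function
$$
t\mapsto2\pi\sum_{n\in\mathbb Z}\check\chi(t+2\pi n)\,\sigma_{R(t+2\pi n)}(c),
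$$
which is bounded by $C_\chi\|c\|$. Let $\Omega=\{j\in\mathbb Z:|j|\leq(\ell+2)R\}$. The Toeplitz
matrix $b=(c_{l-j})_{j,l\in\Omega}$ is then self-adjoint, with $\|b\|\leq C_\chi\|c\|$. After
rescaling $c$ we have $\|b\|\leq1/4$ for all $R$.

Let $d_0=\diag(e^{j/R})_{j\in\Omega}$. The modular group of $d_0\otimes h$ sends the entry
$c_{l-j}$ of $b$ to $e^{it(j-l)/R}\sigma_t(c_{l-j})$. So $b$ has spectrum in $[-1/R,1/R]$ for this
group. Its orbit is therefore entire, and bounded by $e^{|\Im z|/R}\|b\|\leq e/4<1$ for
$|\Im z|\leq R$. Put
$$
m=2|\Omega|,\qquad d=d_0\oplus d_0,\qquad
V=\begin{pmatrix}b&\sqrt{1-b^2}\\ \sqrt{1-b^2}&-b\end{pmatrix}.
$$
The power series of the square root shows that $V$ satisfies the hypotheses of
Lemma~\ref{lem:diffusive}, with $C_0$ independent of $R$. So do all the symmetries
$V_\theta=\sigma^H_{R\theta}(V)$, for $\theta\in\mathbb R$.

Let $\rho$ be the scalar row with entries $R^{-1/2}$ at the places $1,\dots,R$ of the first copy
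of $\Omega$. Let $\gamma$ be the scalar column with entries $R^{-1/2}$ on the whole first copy of
$\Omega$. All their other entries are zero. Then $\|\rho\|=1$, $\|\gamma\|\leq C$ and
$$
\rho V\gamma=\frac1R\sum_{j=1}^R\sum_{l\in\Omega}c_{l-j}=c.
$$
Put $c(\theta)=\rho V_\theta\gamma$. It involves only the corner $b$, and its spectrum lies in
$[-\ell,\ell]$. Fix a Schwartz function $\psi$ with $\int\psi(\theta)e^{i\theta\omega}d\theta=1$
for $\omega$ near $[-1,1]$. Since $b$ has spectrum in $[-1/R,1/R]$, we have
$c=\int\psi(\theta)c(\theta)\,d\theta$ in norm. Thus
\begin{equation}\label{eq:delta}
\delta(c)=\int_{\mathbb R}\psi(\theta)\,\delta(c(\theta))\,d\theta .
\end{equation}

\smallskip\noindent\emph{Step 2: a bound for fixed $\theta$.}
Put $x=g\rho$ and $\eta_\theta=V_\theta\gamma\eta$. Then $\|\eta_\theta\|_2\leq C$ and, by
bilinearity,
$$
\delta(c(\theta))=T(xV_\theta,V_\theta\eta_\theta)-T(x,\eta_\theta).
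$$
We apply Lemma~\ref{lem:average} to $V_\theta$, with $k=R^{7/4}$. If $U=Vu_n$ and $D_w$ refer to
$V$, the corresponding objects for $V_\theta$ are $U_\theta=\sigma^H_{R\theta}(U)$ and
$D^\theta_w=\sigma^H_{R\theta}(D_w)$. We have
$$
xU_\theta^j=\rho\,d^{-1/s}\,\zeta\,\sigma^H_{-i\alpha}(U_\theta^j)\,d^\alpha\,h^\alpha .
$$
So Lemma~\ref{lem:diffusive}(a) gives $|xU_\theta^j|_\D\leq CR^{1/2}$ for $|j|\leq k$. Hence the
rows $xD^\theta_w$ and $xD^\theta_wU_\theta^{-k}$ have $\D$-norm at most $CR^2$. They also have the
same $L^s$-quasinorm. Choose $N\leq C\log R$ in \eqref{eq:T} so that $(m2^{-N})^\alpha\leq R^{-3}$.
Since $\int\|(D_w^\theta)^*\eta_\theta\|_2^2\,dw=\|\eta_\theta\|_2^2$, the Cauchy--Schwarz inequality
yields
\begin{equation}\label{eq:fixed}
|\delta(c(\theta))|\leq\frac CR+C\log R\,\liminf_{n}
\Big(\E\int_\T\|xD_w^\theta\|_s^2\,dw\Big)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: averaging over $\theta$.}
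Write $x=h^{\alpha-\beta}\rho'H^{1/\nu}$, where $\rho'=\rho d^{-1/\nu}$. The entries of $\rho'$ have
modulus at most $R^{-1/2}$. The map $y\mapsto h^{-it}yH^{it}$ is an isometry on rows in $L^\nu$.
Using it with $t=R\theta$, we get
$$
\|xD^\theta_w\|_s\leq\|\rho'H^{1/\nu}D_w^\theta\|_\nu=\|\rho'd^{iR\theta}H^{1/\nu}D_w\|_\nu .
$$
The nonzero entries of the row $\rho'd^{iR\theta}$ are $\rho_j'e^{ij\theta}$, for $1\leq j\leq R$.
So the last expression is $2\pi$-periodic in $\theta$. For every $\xi\in L^2(M_m(\N))$, orthogonality
shows that the mean of $\|\rho'd^{iR\theta}\xi\|_2^2$ over a period is at most $\|\xi\|_2^2/R$.
Factoring $H^{1/\nu}D_w$ by (F1), with the left factor in $L^2$, we obtain
$$
\frac1{2\pi}\int_0^{2\pi}\|\rho'd^{iR\theta}H^{1/\nu}D_w\|_\nu^2\,d\theta
\leq\frac1R\|H^{1/\nu}D_w\|_\nu^2 .
$$
By Lemma~\ref{lem:diffusive}(b), the integral of the right side over $w$ is at most $CR^{-\beta}$,
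for every value of $u_n$. As $\psi$ decays rapidly, \eqref{eq:delta}, \eqref{eq:fixed} and Fatou's
lemma give
$$
|\delta(c)|\leq CR^{-1}+CR^{-\beta/2}\log R .
$$
Letting $R\to\infty$ we conclude that $\delta(c)=0$.
\end{proof}

\subsection{Factors}
For a $p$-Banach space $X$, let $\kappa(X)\in[0,\infty]$ be the supremum, over the quasilinear
functions $F:X\To\C$ with $Q(F)\leq1$, of the distance from $F$ to the linear functionals. A linear
functional $\lambda$ corresponds to the linear section $f\mapsto(\lambda f,f)$ of $\C\oplus_FX$, whose
norm is $1+\dist(F,\lambda)$. It also corresponds to the retraction $(t,f)\mapsto t-\lambda f$ onto
$\C$, whose norm is $\max(1,\dist(F,\lambda))$.

Let $\M$ have a faithful normal state $\varphi$, and let $\M^\omega$ be its Ocneanu ultrapower along
a free ultrafilter on the integers. We need three known results.
\begin{itemize}
\item[(U1)] The space $L^p(\M^\omega)$ embeds isometrically in the ultrapower of $L^p(\M)$, by a map
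extending the diagonal embedding of $L^p(\M)$. Indeed, that ultrapower is the $L^p$ space of the
Groh--Raynaud algebra \cite{R}, and $\M^\omega$ is the corner of this algebra given by the support of
the ultrapower of $\varphi$ \cite[Section 3]{AH}.
\item[(U2)] If $\M$ is diffuse, so is the centralizer of $\varphi^\omega$ in $\M^\omega$
\cite[Theorem 2.3]{HR}.
\item[(U3)] Suppose $\M$ is a diffuse factor and $\M_\varphi'\cap\M=\C$. Let
$\cP_1,\cP_2\subset\M^\omega$ have separable predual and be invariant under the modular group of
$\varphi^\omega$. Then there is a unitary $v\in(\M_\varphi)^\omega$ such that $\cP_1$ and $v\cP_2v^*$
are free with respect to $\varphi^\omega$ \cite[Theorem A]{HI}.
\end{itemize}

\begin{proposition}\label{prop:factor}
Let $\M$ be a diffuse factor with separable predual. If it has a faithful normal state $\varphi$ with
$\M_\varphi'\cap\M=\C$, then $\kappa(L^p(\M))\leq C_p$.
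\end{proposition}

\begin{proof}
Let $Z_0=\C\oplus_FL^p(\M)$, with $Q(F)\leq1$. Take $\N=\M^\omega$, with the state $\varphi^\omega$.
By (U1), the ultrapower of $Z_0$ contains a minimal extension $Z$ of $L^p(\N)$ whose part over
$L^p(\M)$ is $Z_0$.

Let $\mathcal A\subset\M$ be a countable, weakly dense, unital $*$-algebra over $\mathbb Q[i]$
consisting of analytic elements. For each nonzero $x\in g\mathcal A$, apply (U2) to the corner of $\M$
supporting $|x|$ and to the state with density $|x|^s/\|x\|_s^s$. We get projections $e^x_I\in\N$
commuting with $|x|$, such that $e^x_\varnothing$ is the support of $|x|$ and
$$
e^x_I=e^x_{I0}+e^x_{I1},\qquad\|xe^x_I\|_s=2^{-|I|/s}\|x\|_s .
$$
Let $\cP$ be the smallest $\sigma$-invariant von Neumann subalgebra of $\N$ containing $\M$ and all
these projections. It has separable predual. The centralizer $\M_\varphi$ is a $\mathrm{II}_1$ factor,
so it contains a unital copy of $L^\infty[0,1]$. By (U3), a conjugate $A$ of this copy is free from
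$\cP$. We are now in the setting of Section~\ref{sec:T}.

Fix $a\in\mathcal A$ and write $x=ga=a'g$, with polar decomposition $x=w|x|$. Then
$$
g(ae^x_I)=xe^x_I=(we^x_Iw^*a')g .
$$
So $|xe^x_I|_\D\leq\|a'\|$, and Proposition~\ref{prop:balanced} applies to $ae^x_I\in\cP$. It gives
$$
T(xe^x_I,\eta)=T(g,ae^x_I\eta)=T(xe^x_I,e^x_I\eta).
$$
Call this element $z_I$, so that $T(x,\eta)=\sum_{|I|=n}z_I$ for every $n$. By \eqref{eq:T} with
$N=\lceil n/(s\alpha)\rceil$,
$$
\sum_{|I|=n}\|z_I\|\leq C_x\,n2^{-n/s}\sum_{|I|=n}\|e^x_I\eta\|_2
\leq C_x\,n2^{-n\alpha}\|\eta\|_2\To0 .
$$
Moreover $\sum_{|I|=n}\|xe^x_I\eta\|_p\leq2^{-n\alpha}\|x\|_s\|\eta\|_2$. By Lemma~\ref{lem:tree},
$T(x,\eta)$ is the lifting attached to the tree $(xe^x_I\eta)$, and therefore
$$
\|T(x,\eta)\|\leq C_p\|x\|_s\|\eta\|_2\qquad(x\in g\mathcal A).
$$

Thus the restriction of $T$ to $g\mathcal A\times L^2(\M)$ extends to a bilinear map
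$L^s(\M)\times L^2(\M)\To Z_0$ which lifts the product and has norm at most $C_p$. It is balanced over
$\mathcal A$ by Proposition~\ref{prop:balanced}, and hence over $\M$ by Kaplansky's density theorem.
By (F2) and (F1), it induces a linear section $L^p(\M)\To Z_0$ of norm at most $C_p$.
\end{proof}

\subsection{The general case}
\begin{lemma}\label{lem:perm}
{\rm(a)} Let $X$ be the closure of a directed union of closed subspaces $X_i$, or the $\ell^p$-sum of
spaces $X_i$. Then $\kappa(X)\leq C_p(1+\sup_i\kappa(X_i))$.

{\rm(b)} If the centre of $\M$ is diffuse, then $\kappa(L^p(\M))\leq C_p$.
\end{lemma}

\begin{proof}
Let $Q(F)\leq1$. For a directed union, take a pointwise cluster point of uniformly bounded retractions
$\C\oplus_FX_i\To\C$, and extend it by continuity. For an $\ell^p$-sum, add the linear functionals
approximating $F$ on the $X_i$. By \eqref{eq:K} the sum approximates $F$ on finitely supported vectors,
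and we extend the associated retraction by continuity. This proves (a).

For (b), put $F_{\mathcal E}(f)=\sum_{e\in\mathcal E}F(ef)$, where $\mathcal E$ is a finite partition of
$1$ into central projections. If $\mathcal E'$ refines $\mathcal E$, then \eqref{eq:K} gives
$$
|F_{\mathcal E'}(f)-F_{\mathcal E}(f)|\leq C_p\sum_{e\in\mathcal E}\|ef\|_p .
$$
The last sum tends to $0$ under refinement, since $e\mapsto\|ef\|_p^p$ is a finite nonatomic measure and
$p<1$. So $F_{\mathcal E}$ converges pointwise. The limit is linear for the same reason, and its distance
to $F$ is at most $C_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:K}]
We show that $\kappa(L^p(\M))\leq C_p$ for larger and larger classes of algebras. Every von Neumann
algebra is the product of one with diffuse centre and a family of factors. By Lemma~\ref{lem:perm}, a
uniform bound for its factor summands gives a bound for the algebra.

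Consider first factors with separable predual. Proposition~\ref{prop:factor} applies in type
$\mathrm{II}_1$, with the trace. It applies in type $\mathrm{III}_\lambda$, for $0<\lambda<1$, with a
state whose modular group has period $2\pi/|\log\lambda|$ \cite[Th\'eor\`eme 4.2.6]{Co}. A factor of type
$\mathrm{III}_1$ has trivial bicentralizer \cite[Theorem C]{HM}. It therefore has a faithful normal state
with $\M_\varphi'\cap\M=\C$ \cite[Theorem 3.1]{H}, and the Proposition applies again.

In type $\mathrm{II}_\infty$ we apply Lemma~\ref{lem:perm}(a) to the finite corners. This gives the bound
for all type II algebras with separable predual. A factor of type $\mathrm{III}_0$ is generated by an
increasing sequence of type $\mathrm{II}_\infty$ subalgebras, all invariant under the modular group of one
faithful normal state (\cite[Corollaire 5.3.6]{Co}, \cite[Proposition 8.3]{HS}). So
Lemma~\ref{lem:perm}(a) covers it too. We now have the bound for all diffuse algebras with separable predual.

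A $\sigma$-finite algebra is diffuse if and only if it has a faithful normal state $\varphi$ with diffuse
centralizer \cite[Proposition 2.2]{Ho}. Fix such a state and a unital copy of $L^\infty[0,1]$ in
$\M_\varphi$. Consider the subalgebras with separable predual that contain this copy and are invariant under
the modular group. They are diffuse, by the same criterion. They form a directed family with union $\M$, so
Lemma~\ref{lem:perm}(a) applies. Finally, for an arbitrary diffuse $\M$, the space $L^p(\M)$ is the directed
union of the $L^p$ spaces of its $\sigma$-finite corners, and these corners are diffuse.
\end{proof}

\section{The case $p<q$}\label{sec:main}

\begin{theorem}\label{th:main}
For every von Neumann algebra $\M$ there are linear isomorphisms
$$
\Ext_\M(L^p,L^q)\cong\begin{cases}
0&\text{if $p=q=\infty$},\\
\Ext_\C(L^1,\C)&\text{if $0<p=q<\infty$},\\
\Q(\M)&\text{if $0<p<q\leq\infty$}.
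\end{cases}
$$
Moreover $\Ext_\C(L^r,\C)\cong\Q(\M)$ for $0<r<1$.
\end{theorem}

\begin{proof}
The first case holds because $\M$ is a free module, and the second is contained in Theorem~\ref{th:iso}.
Let $p<q$. A central projection decomposes every extension into a diffuse part and an atomic part. The
atomic part is described by Theorem~\ref{th:atomic}. The diffuse part splits for finite $q$, by
Theorems~\ref{th:iso} and \ref{th:K}. It then splits for $q=\infty$ as well, since shifts are injective.
The last assertion follows from the third case and Theorem~\ref{th:iso}.
\end{proof}

\begin{corollary}
The following are equivalent for a von Neumann algebra $\M$.
\begin{itemize}
\item[(a)] $L^r(\M)$ is a $\K$-space for some (or every) $r\in(0,1)$.
\item[(b)] $\Ext_\M(L^p,L^q)=0$ for some (or every) pair $0<p<q\leq\infty$.
\item[(c)] The type {\rm I} factor summands of $\M$ have bounded finite dimension.
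\end{itemize}
\end{corollary}

\begin{proof}
Both (a) and (b) mean that $\Q(\M)=0$. A quasilinear map $F$ on $\ell^2_n$ is within $C(n)Q(F)$ of the
linear map that agrees with it on the unit basis. So (c) implies $\Q(\M)=0$. The Kalton--Peck maps on
$\ell^2_n$ have bounded quasilinearity constants, their distances to the linear maps tend to infinity, and
the Kalton--Peck extension of $\ell^2$ does not split \cite{KP}. So $\Q(\M)\neq0$ when (c) fails.
\end{proof}

\section{Concluding remarks}

$\bigstar$ For $\M=B(\Hi)$ and $0<r<1$, Theorem~\ref{th:main} says that every minimal extension of $S^r$
comes from a twisted Hilbert space. In the concluding remarks of \cite{C2} this is stated under the hypothesis
that the compact operators, or $B(\Hi)$, form a $\K$-space. Proposition~\ref{prop:trace} makes that hypothesis
unnecessary.

$\bigstar$ In the commutative case Kalton \cite{K} proved that $\Ext_\C(L^p,Y)=0$ for every $q$-Banach space
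$Y$, when $p<q\leq1$. We have not proved the analogous statement for diffuse noncommutative algebras and $q<1$:
the averages in Section~\ref{sec:diffuse} are taken in the kernel of the extension and require it to be locally
convex.

\end{document}
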